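# First-passage dynamics of linear stochastic interface models: exact dynamic exponent and universal profile near the absorbing boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The averaged shape of a one-dimensional interface that reaches a height $M$ for the first time is determined analytically near the point of contact. The interface obeys the Edwards-Wilkinson ($z=2$) or the Mullins-Herring ($z=4$) equation with periodic or Dirichlet (no-flux) boundary conditions, and the absorbing boundary acts on the entire profile. For every $M$ and every noise strength, the mean distance from the boundary is proved to approach a universal scaling form. The peak approaches $M$ with the exponent $1/(2z)$, without logarithmic correction, and the profile has a square-root cusp at the moment of contact. In units set by temperature and friction, both amplitudes depend only on $z$. For periodic boundary conditions and large $M$, the error of weak-noise theory is bounded uniformly in $M$. This locates the crossover from the exponent $1/(2z)$ to the weak-noise exponent $1/z$.

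## I. Introduction

The present study determines how a linear stochastic interface moves just before it first touches an absorbing boundary. The models and the observable are those of Gross [1].

A profile $h(x,t)$ on $0\le x\le L$ starts from $h=0$ and evolves according to

$$\partial_t h=-\eta(-\partial_x^2)^{z/2}h+\partial_x^{z/2-1}\zeta,\qquad \langle\zeta(x,t)\zeta(x',t')\rangle=2D\,\delta(x-x')\delta(t-t'). \tag{1.1}$$

The noise is Gaussian, and $\Theta=D/(2\eta)$ is the temperature. The value $z=2$ gives the Edwards-Wilkinson (EW) equation and $z=4$ the Mullins-Herring (MH) equation. Both are considered with periodic and with Dirichlet boundary conditions. In the periodic EW case the spatial mean of $h$ is subtracted. In the Dirichlet MH case the flux through the ends vanishes. The first-passage time is

$$T=\inf\{t:\max_x h(x,t)\ge M\},\qquad M>0, \tag{1.2}$$

and $x_M$ is the point of contact. The dynamic exponent $\alpha$ is defined by $M-\langle h(x_M,T-\delta t)\rangle\propto\delta t^{\alpha}$ for $\delta t\to0$.

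Weak-noise theory (WNT) gives $\alpha=1/z$ [2,3]. The simulations of Ref. [1] gave $\alpha\simeq0.27$–$0.30$ (EW) and $\alpha\simeq0.16$–$0.17$ (MH). There, the value $1/(2z)$ was proposed by analogy with a single fractional Brownian walker, whose exponent was itself obtained numerically. It remained open whether constraining the whole profile changes this value. It also remained open whether the departure from WNT is due to entropic repulsion or to the randomness of $T$.

Rigorous results have since appeared for the single walker. Mönch [4] proved that fractional Brownian motion with Hurst index $H<1/2$ has a self-similar scaling limit at its maximum, using the positive association of that process. Hashorva and Novikov [5] obtained sharp persistence asymptotics for all $H$. These works concern exactly self-similar processes of one variable, and neither determines the path before a first passage through a given height. The interface is a finite system in two variables, in most cases with a conserved mass.

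Here it is proved that $\alpha=1/(2z)$ in all four models and that the whole averaged profile has a universal scaling form (Theorem 1). The error of WNT is then bounded for periodic boundary conditions (Theorem 2).

Some tools have precedents. The decomposition according to the position of a grid extremum is used in Ref. [4]. Lemma 1 below is a counterpart of Lemma 2.2 of Ref. [5], which likewise combines concavity, Hargé's inequality and exponential weights. Decoupling by Slepian's inequality is standard in persistence theory [6]. The new steps are the comparison of mean profiles through free energies, its application to all boundary conditions, and the treatment of a prescribed height $M$.

## II. Model and discretization

### A. General aspects

Unless physical units are restored, heights are measured in units of $\sqrt{2\Theta}$ and $\eta t$ is renamed $t$, so that $\eta=D=1$. For $p=(x,s)$, put

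$$\rho(p)=|x|+|s|^{1/z},\qquad \lambda p=(\lambda x,\lambda^z s),\qquad r_k=2^{-k}.$$

With $s=\delta t\ge0$, the mean *gap* below the boundary is

$$u(p)=\big\langle M-h(x_M+x,T-s)\,\big|\,x_M,T\big\rangle,\qquad \bar u(p)=\langle u(p)\rangle. \tag{2.1}$$

Here $h=0$ for $t<0$ and outside a Dirichlet interval. Thus $M-\bar u$ is the averaged profile of Ref. [1], with every sample centered at $x_M$. Omitting the samples with $T<\delta t$, as done there, changes it by less than any power of $\delta t$ [see Eq. (3.1)].

The letter $c$ denotes positive constants that depend only on $z$, $L$ and the boundary conditions. The letter $C$ denotes constants that may also depend, at most polynomially, on a parameter $K$ introduced in Sec. III.

Two properties of the free interface are derived in Appendix A. Increments $\Delta$ and $\Delta'$ of $h$ over distances $\rho$ and $\rho'$ satisfy

$$|\langle\Delta\Delta'\rangle|\le c\,\rho^{3/4}\min(\rho',L)^{1/4}. \tag{2.2}$$

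In particular, $\langle\Delta^2\rangle\le c\rho$. Events $E$ and $E'$ separated by a time $t$ satisfy

$$|P(E\cap E')-P(E)P(E')|\le e^{-t/c}\sqrt{P(E)P(E')}. \tag{2.3}$$

The local reference is the equilibrium interface on the infinite line. It is the centered Gaussian field $Z$ with stationary increments, $Z(0)=0$ and

$$\langle Z(p)^2\rangle=\frac1\pi\int_{-\infty}^{\infty}\frac{1-e^{-|k|^z|s|}\cos kx}{k^2}\,dk. \tag{2.4}$$

The fields $Z(\lambda p)$ and $\lambda^{1/2}Z(p)$ have the same law, and Eq. (2.2) holds for $Z$ with $L=\infty$.

### B. Discretization

In the proofs, the continuum profile is monitored on the grid $(i\delta,l\delta^z)$ with $l\ge1$ and $\delta=2^{-N}L$. Dirichlet endpoints are omitted. The points are ordered first by time and then by position. Let $p^\delta$ be the first point at which $h\ge M$, and let $\Omega=h(p^\delta)-M$ be the overshoot.

For a fixed point $p_0=(x_0,t_0)$, define

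$$Y(p)=h(x_0,t_0)-h(x_0+x,t_0-s),$$

and let $S$ be the set of earlier grid points in these local coordinates. First passage at $p_0$ with overshoot $\Omega$ means that

$$Y>\Omega\ \text{ on }S,\qquad h(p_0)=M+\Omega. \tag{2.5}$$

The conditional law is therefore a Gaussian restricted to a convex set, with one linear variable pinned. If $f$ is the density of $h(p_0)$ given only the first condition, the joint law of $(p^\delta,\Omega)$ is

$$f(M+\Omega)\,P(Y>\Omega\text{ on }S)\,d\Omega. \tag{2.6}$$

## III. First-passage time

For $K\ge2$, let $\mathcal D_K$ be the set of points with $K^{-z}<t<K$ and, in the Dirichlet cases, $1/K<x<L-1/K$. For fixed $M$ and every $N$,

$$P\big((x_M,T)\notin\mathcal D_K\big)=O(K^{-N}). \tag{3.1}$$

Indeed, by Eq. (2.2) and the Dudley and Borell inequalities [7], the Hölder norm of order $1/4$ with respect to $\rho$ has Gaussian tails, uniformly over time windows of unit length. Suppose that $T\le K^{-z}$, or that $T<K$ and $x_M$ lies within $1/K$ of a Dirichlet end. Then this norm is at least $MK^{1/4}$ on one of the first $\lceil K\rceil$ windows.

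For large $T$, choose $x_*$ and $\gamma>0$ with $P(h(x_*,t)<M)\le1-\gamma$ for all $t\ge1$. Applying Eq. (2.3) successively at the times $n,2n,\dots,n^2$ gives $P(T>n^2)\le(1-\gamma)^n+ne^{-n/c}$. This proves Eq. (3.1).

The grid approximation converges. Almost surely, for every $\beta<1/2$,

$$p^\delta\to(x_M,T),\qquad \Omega=O(\delta^{\beta})\qquad(\delta\to0). \tag{3.2}$$

To see this, note that the distribution function of the maximum of $h$ up to a fixed time is log-concave and positive on $(0,\infty)$, hence continuous there. So $T$ has no atoms, and $h$ exceeds $M$ at times arbitrarily close to $T$.

The contact point is unique. Otherwise, with positive probability, two disjoint closed rational intervals $J_1,J_2$ would have equal passage times in some rational interval $(t_1,t_2)$. By Appendix A, one can write $h=h^\perp+G\psi$, where $G$ is a Gaussian variable independent of $h^\perp$. The deterministic function $\psi$ can be chosen zero on $J_2$, nonnegative on $J_1$, and positive on $J_1\times[t_1,t_2]$. The passage time of $J_2$ does not depend on $G$. That of $J_1$ decreases strictly with $G$ while it lies in $(t_1,t_2)$. The two therefore coincide there for at most one value of $G$.

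Continuity of $h$ now gives the first part of Eq. (3.2). The second follows from Hölder continuity, because $h<M$ one time step before $p^\delta$.

## IV. Averaged profile

### A. Summary of WNT

For a linear equation, the optimal path is the Gaussian mean conditioned on $h(x_M,T)=M$ [1–3]. For periodic boundary conditions and $T\to\infty$, its gap is

$$u_{\rm WNT}(p)=12M\sum_{k\ne0}\frac{1-e^{-|2\pi k/L|^zs}\cos(2\pi kx/L)}{(2\pi k)^2}. \tag{4.1}$$

For $|x|\le L/2$ and $s\le L^z$, this lies between two constant multiples of $M\rho/L$. WNT thus predicts $\alpha=1/z$ and a corner of the profile at $x_M$.

### B. Periodic and Dirichlet boundary conditions

**Theorem 1.** *For $z=2$ and $z=4$ there is a continuous function $\Phi_z$ on the half-plane $s\ge0$, even in $x$, with*

$$\Phi_z(\lambda p)=\lambda^{1/2}\Phi_z(p),\qquad \Phi_z(p)>0\ \text{ for }p\neq0.$$

*For each of the boundary conditions above and for all $L$ and $M>0$,*

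$$\big\langle|u(p)-\Phi_z(p)|\big\rangle=o\big(\rho(p)^{1/2}\big)\qquad(p\to0). \tag{4.2}$$

*For $1/2<\rho(p)\le1$, the function is given by*

$$\Phi_z(p)=\frac1N\sum_{k=1}^{N}2^{k/2}\Big\langle Z(2^{-k}p)\,\Big|\,Z\ge0\text{ on }\{s\ge0,\ 2^{-N-1}<\rho\le\tfrac12\}\Big\rangle+O(N^{-1/2}). \tag{4.3}$$

The proof is given in Appendix C. In physical units, Eq. (4.2) yields

$$M-\langle h(x_M+x,T-\delta t)\rangle\simeq\sqrt{2\Theta}\,(\eta\,\delta t)^{1/(2z)}\,\Phi_z\!\left(\frac{x}{(\eta\,\delta t)^{1/z}},1\right), \tag{4.4}$$

where the ratio of the two sides tends to one. In particular,

$$M-\langle h(x_M,T-\delta t)\rangle\simeq A_z\sqrt{2\Theta}\,(\eta\,\delta t)^{1/(2z)},\qquad M-\langle h(x_M+x,T)\rangle\simeq B_z\sqrt{2\Theta|x|}, \tag{4.5}$$

with $A_z=\Phi_z(0,1)$ and $B_z=\Phi_z(1,0)$. Hence $\alpha=1/4$ for EW and $\alpha=1/8$ for MH dynamics. The amplitudes are independent of $M$, of $L$ and of the boundary conditions.

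### C. Periodic boundary conditions in the equilibrium regime

The next result is stated in physical units. Let $\mathcal M=M/\sqrt{\Theta L}$ be the reduced height, and let $\rho=|x|+(\eta\,\delta t)^{1/z}$.

**Theorem 2.** *For periodic boundary conditions there are constants $\mathcal M_0$ and $c$, depending only on $z$, such that for $\mathcal M\ge\mathcal M_0$, $|x|\le L/2$ and $0\le\eta\,\delta t\le L^z$,*

$$|\bar u-u_{\rm WNT}|\le c\sqrt{\Theta\rho}, \tag{4.6}$$

$$\frac1c\left(\sqrt{\Theta\rho}+\frac{M\rho}{L}\right)\le\bar u\le c\left(\sqrt{\Theta\rho}+\frac{M\rho}{L}\right). \tag{4.7}$$

The proof is given in Appendix D. By Theorem 1, the order of the error in Eq. (4.6) is attained as $\rho\to0$. The two terms in Eq. (4.7) are equal at

$$\rho_*=\frac{L}{\mathcal M^2},\qquad \delta t_*=\frac{L^z}{\eta\,\mathcal M^{2z}}. \tag{4.8}$$

## V. Discussion

Equation (4.2) concerns the profile conditioned on $(x_M,T)$. The same asymptotics therefore holds when the average is restricted to any set of first-passage points of positive probability, such as a narrow window of times. The change from $1/z$ to $1/(2z)$ is thus caused by the boundary and does not require the randomness of $T$. It persists when the boundary constrains the whole profile.

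The index $z$ itself is unchanged, since the scaling variable in Eq. (4.4) is still $\xi=x/(\eta\,\delta t)^{1/z}$. The scaling function, however, grows as $|\xi|^{1/2}$, whereas that of WNT grows as $|\xi|$. The collapse onto the WNT function with an effective $z$, used in Ref. [1], therefore cannot be the asymptotic form.

For the periodic models, Theorem 2 explains why WNT describes the overall shape. Its relative error is at most of order $\sqrt{\rho_*/\rho}$. For large $\mathcal M$, the exponent $1/z$ accordingly applies for $\delta t_*\ll\delta t\ll L^z/\eta$, and the exponent $1/(2z)$ for $\delta t\ll\delta t_*$.

The values measured in Ref. [1] lie between these two limits. By Theorem 1, they are not the asymptotic exponents of the continuum equations. How much of the difference is due to this crossover, and how much to the simulation lattice, is not decided here.

## VI. Summary

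For the EW and MH equations, the averaged first-passage profile has been shown to have the exponent $\alpha=1/(2z)$, a square-root cusp, and a scaling function that depends only on $z$. For periodic boundary conditions, the error of WNT has been bounded uniformly at weak noise. Closed forms for $A_z$ and $B_z$, the limit law of the fluctuations around the mean, and a Dirichlet version of Theorem 2 remain open.

## Appendix A: Covariances

### 1. Eigenmodes

In each model, $h=\sum_{k\ge1}h_k(t)\sigma_k(x)$, where the $h_k$ are independent Ornstein-Uhlenbeck processes started from zero. Their rates are comparable to $k^z$ and their variances are at most $c/k^2$. Moreover, $|\sigma_k|\le c$ and $|\sigma_k'|\le ck$.

In three of the cases the $\sigma_k$ are trigonometric. In the no-flux case, $h=\partial_xg$, where $\partial_tg=-\partial_x^4g+\zeta$ and $g=\partial_xg=0$ at both ends. The orthonormal eigenfunctions $e_k$ of this self-adjoint problem have eigenvalues $\beta_k^4$, with $\beta_k$ comparable to $k$. They are combinations of $\cos\beta_kx$, $\sin\beta_kx$, $e^{-\beta_kx}$ and $e^{-\beta_k(L-x)}$ with bounded coefficients. The stated bounds then hold for $\sigma_k=e_k'/\beta_k$.

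The increment of the $k$th term over a distance $\rho$ has standard deviation at most $ck^{-1}\min(1,k\rho)$. Hence

$$|\langle\Delta\Delta'\rangle|\le c\sum_kk^{-2}(k\rho)^{3/4}\min(1,k\rho'),$$

which gives Eq. (2.2). For $Z$, the sum becomes an integral.

For Gaussian families, the maximal correlation of functions equals the maximal correlation of linear combinations [8]. For independent Ornstein-Uhlenbeck modes separated by a time $t$, the latter is at most $e^{-t/c}$. This gives Eq. (2.3).

### 2. Local structure

Let $\mathcal A=\partial_t+(-\partial_x^2)^{z/2}$ and $\mathcal P=\mathcal A^*\mathcal A=-\partial_t^2+\partial_x^{2z}$. For a smooth function $\chi$ with compact support inside the space-time domain, put

$$\psi=(-\partial_x^2)^{z/2-1}\chi,\qquad I(\chi)=\tfrac12\int h\,\mathcal P\chi=-\tfrac12\int Y\,\mathcal P\chi .$$

By Eq. (1.1), $I(\chi)=\frac12\int(\partial_x^{z/2-1}\zeta)\,\mathcal A\chi$. The covariance of $h$ with $I(\chi)$ therefore solves the deterministic equation with source $\mathcal A\psi$. Since $\psi$ satisfies all initial and boundary conditions, this covariance equals $\psi$. In local coordinates,

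$$\langle Y(p)I(\chi)\rangle=\psi(0)-\psi(p),\qquad \langle I(\chi)I(\chi')\rangle=\tfrac12\int(\partial_x^{z/2-1}\mathcal A\chi)(\partial_x^{z/2-1}\mathcal A\chi'). \tag{A1}$$

The same identities hold for $Z$, whose spectral density $2|k|^{z-2}/(\omega^2+k^{2z})$ has the symbol of $\mathcal P$ as its denominator. In the periodic EW case, they hold before the mean is subtracted. They also hold afterwards if $\int\psi\,dx=0$ at all times.

Equation (A1) has three consequences.

(i) Values of $h$ at distinct interior points form a nondegenerate Gaussian vector, since each can be shifted separately.

(ii) Choose $\chi$ supported in $\rho<1/2$ with $\int\psi\,dx=0$ and $\psi\le\psi(0)=1$. Let $I_k$ correspond to the rescaled function $r_k^{1/2}\psi(p/r_k)$, whenever its support lies inside the domain. Then

$$\langle Y(p)I_k\rangle=r_k^{1/2}\,[1-\psi(p/r_k)]\ge0,\qquad |\langle I_jI_k\rangle|\le c\,2^{-|j-k|(1+z)/2}. \tag{A2}$$

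For the second bound, each factor in the integral in Eq. (A1) has size $r^{-(1+z)/2}$ on a set of volume $r^{1+z}$.

(iii) Suppose that the ball $\rho<d$ about $p_0$ lies inside the domain. Then, on $\rho\le d/2$,

$$Y+R\ \overset{\text{law}}{=}\ Z+R',\qquad \langle|R(p)-R(q)|^2\rangle+\langle|R'(p)-R'(q)|^2\rangle\le c\,\rho(p-q)^2/d. \tag{A3}$$

Here $R$ and $R'$ are centered Gaussian fields that vanish at the origin and are independent of $Y$ and $Z$, respectively.

To prove (iii), write $Y=Y^0+Y^1$, where $Y^0$ is the orthogonal projection onto the closed span of all $I(\chi)$ supported in the ball. Decompose $Z=Z^0+Z^1$ in the same way. By Eq. (A1), $Y^0$ and $Z^0$ have the same law. So $R$ can be taken as an independent copy of $Z^1$, and $R'$ as an independent copy of $Y^1$.

For any variable $W$ of unit variance, the function $w(p)=\langle Y^1(p)W\rangle$ satisfies $\mathcal Pw=0$ and $|w|\le cd^{1/2}$ in the ball. The operator $\mathcal P$ is a product of a forward and a backward parabolic operator and is therefore hypoelliptic [9]. The interior estimate, rescaled to radius $d$, gives $|w(p)-w(q)|\le cd^{-1/2}\rho(p-q)$ on $\rho\le d/2$. Taking the supremum over $W$ proves the bound for $Y^1$, and the same argument applies to $Z^1$.

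In the periodic EW case, the subtracted mean is an independent Brownian motion. Its increments have variance at most $c\rho^2$, and it is included in $R$.

## Appendix B: A Gaussian vector above a wall

The following published results are used.

- **Prékopa [10].** Marginals of log-concave functions are log-concave.
- **Hargé [11].** If a Gaussian vector $X$ is conditioned on a convex set, giving the law $\nu$, then $\langle g(X-\langle X\rangle_\nu)\rangle_\nu\le\langle g(X-\langle X\rangle)\rangle$ for every convex $g$.
- **Slepian [12].** For a centered Gaussian vector with fixed variances, $P(X+b\ge0)$ is nondecreasing in the off-diagonal covariances.
- **Fradelizi [13].** A log-concave density on $\mathbb R^n$ is at least $e^{-n}$ times its supremum at its barycenter.

Let $X=(X_p)_{p\in S}$ be a nondegenerate centered Gaussian vector with covariance matrix $\Gamma$. The finite set $S$ is divided into shells $S_j$. Call $X$ *regular* with constant $C_0\ge1$ if there are centered, jointly Gaussian variables $I_k$ such that, for $p\in S_j$ and $q\in S_k$,

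$$|\Gamma_{pq}|\le C_02^{-|j-k|/4},\qquad \big\langle\max_{S_j}|X_p|\big\rangle\le C_0, \tag{B1}$$

$$\delta_{jk}\le\langle X_pI_k\rangle\le C_02^{-|j-k|/4},\qquad \Big\langle\Big(\sum_k\theta_kI_k\Big)^2\Big\rangle\le C_0\sum_k\theta_k^2. \tag{B2}$$

Subvectors of a regular vector are regular.

The function $\Psi(b)=\ln P(X+b\ge0)$ is concave, by Prékopa's theorem. Its gradient $\mu\ge0$ is the force exerted by the wall, and $\pi_j=\sum_{p\in S_j}\mu_p$ is the total force on a shell. Let $\nu$ be the law conditioned on $X+b\ge0$. If $W$ is centered and jointly Gaussian with $X$, and $v_p=\langle X_pW\rangle$, the Gaussian shift formula gives

$$\Psi(b+v)-\Psi(b)=\ln\langle e^W\rangle_\nu-\tfrac12\langle W^2\rangle,\qquad \langle W\rangle_\nu=\mu\cdot v. \tag{B3}$$

Fix an integer $n$. Set $\varepsilon=1/(c_0C_0)$, with a sufficiently large absolute constant $c_0\ge16$, and $\omega_j=2^{\varepsilon\max(j-n,0)}$. The wall is *admissible* if $b_p\ge-b_0\omega_j$ on $S_j$, and this is assumed below. In this appendix, constants $C$ are polynomial in $C_0$ and $b_0$. They do not depend on $S$ or $n$.

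### 1. Force on a shell

**Lemma 1.** $\pi_j\le C\omega_j$ *for all $j$.*

*Proof.* The vector $U=X+b$ has conditional mean $\bar U=b+\Gamma\mu$. By Hargé's and Markov's inequalities, $U\ge\bar U-2C_0$ on $S_j$ with $\nu$-probability at least $1/2$. Put $a=(\bar U-2C_0)_+$ on $S_j$ and $a=0$ elsewhere. Then

$$\Psi(b)-\ln2\le\Psi(b-a)\le\Psi(b)-\mu\cdot a.$$

With $\mu^j$ the restriction of $\mu$ to $S_j$, it follows that

$$\mu^j\cdot\Gamma\mu\le1+(2C_0+b_0\omega_j)\pi_j. \tag{B4}$$

Fix $i$, and set $w_j=2^{-2\varepsilon|j-i|}$, $\tilde\mu=\sum_jw_j\mu^j$ and $\Pi^2=\sum_jw_j^2\pi_j^2$. By symmetry of $\Gamma$,

$$\sum_jw_j^2\,\mu^j\cdot\Gamma\mu=\tilde\mu\cdot\Gamma\tilde\mu+\tfrac12\sum_{j,k}(w_j-w_k)^2\,\mu^j\cdot\Gamma\mu^k.$$

By Eq. (B2), the variable $\sum_kw_k\pi_kI_k$ has variance at most $C_0\Pi^2$, and its covariance with $\tilde\mu\cdot X$ is at least $\Pi^2$. Hence $\tilde\mu\cdot\Gamma\tilde\mu\ge\Pi^2/C_0$.

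Furthermore, $(w_j-w_k)^2\le w_jw_k(2^{\varepsilon|j-k|}-2^{-\varepsilon|j-k|})^2$. By Eq. (B1), the double sum is therefore bounded in modulus by an absolute constant times $C_0\varepsilon^2\Pi^2$. For large $c_0$, this is at most $\Pi^2/(2C_0)$.

Now insert Eq. (B4), and use $\omega_j\le\omega_i2^{\varepsilon|j-i|}$ and the Cauchy-Schwarz inequality. This gives $\Pi^2\le C+C\omega_i\Pi$, so $\pi_i\le\Pi\le C\omega_i$. ∎

Two consequences hold for any $k\le n$. First, by Eq. (B3),

$$|\langle X_pW\rangle|\le C\,2^{-|j-k|/4}\ \text{ for all }j\text{ and }p\in S_j\quad\Longrightarrow\quad|\langle W\rangle_\nu|\le C. \tag{B5}$$

Second, if $\langle WI_k\rangle\ne0$, then

$$\text{the density of }W\text{ under }\nu\text{ is at most }C/|\langle WI_k\rangle|. \tag{B6}$$

To prove this, condition on all components orthogonal to $I_k$. Since $\langle X_pI_k\rangle\ge0$, the wall restricts $I_k$ to a half-line that is unbounded above. A standard normal variable restricted to such a half-line has density at most one plus its mean. After averaging, the density of $W$ is thus at most $(\langle I_k^2\rangle^{1/2}+\langle I_k\rangle_\nu)/|\langle WI_k\rangle|$. The numerator is bounded by Eqs. (B2) and (B5).

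### 2. Stability and factorization

Put $\|v\|=\sum_j\omega_j\max_{S_j}|v_p|$.

**Lemma 2.**

*(a) If $\|v\|\le C$, then $\Psi(b+v)=\Psi(b)+O(C)$.*

*(b) If $R$ is an independent centered Gaussian vector with $\langle\|R\|\rangle\le C$, then $\ln P(X+R+b\ge0)=\Psi(b)+O(C)$.*

*(c) For $m\le n$, one has $\Psi=\Psi_{\le m}+\Psi_{>m}+O(C)$, where the two terms refer to the subvectors on the shells $j\le m$ and $j>m$.*

*Proof.* (a) The wall $b+v$ is admissible with a larger constant. By concavity, the difference lies between $\mu(b+v)\cdot v$ and $\mu(b)\cdot v$. Lemma 1 bounds both.

(b) The probability equals $\langle e^{\Psi(b+R)}\rangle$, which is at most $e^{\Psi(b)}\langle e^{\mu\cdot R}\rangle$. The Gaussian variable $\mu\cdot R$ has bounded absolute mean, hence bounded variance. For the lower bound, restrict to $\|R\|\le2\langle\|R\|\rangle$ and use (a).

(c) Let $\gamma_j=C_0^{1/2}2^{-|j-m|/4}$, so that $|\Gamma_{pq}|\le\gamma_j\gamma_k$ across the cut. Let $G,G'$ be independent standard normal variables, independent of everything else. Define $R^+$, $R^-$ and $R^0$ to equal $\gamma_jG$ for $j\le m$. For $j>m$, let them equal $\gamma_jG$, $-\gamma_jG$ and $\gamma_jG'$, respectively. Let $\tilde X$ be $X$ with its two parts made independent.

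The vectors $X+R^-$, $\tilde X+R^0$ and $X+R^+$ have identical covariances on each side of the cut and increasing covariances across it. Slepian's inequality orders their probabilities of lying above the wall. The middle probability factorizes, and (b) applies to the outer two and to both factors. ∎

### 3. Pinning one variable

**Lemma 3.** *Let a Gaussian vector be conditioned on a convex set, giving the law $\nu$. Let $V$ and $W$ be linear functions of it, and let $f$ be the density of $V$ under $\nu$. With $\ell=\ln[\sup f/f(y)]$,*

$$\big(\langle W\mid V=y\rangle_\nu-\langle W\rangle_\nu\big)^2\le4(\ell+2)\operatorname{Var}W,$$

*where $\operatorname{Var}W$ is the variance before conditioning.*

*Proof.* Subtract a constant so that $\langle W\rangle_\nu=0$, and put $w(x)=\langle W\mid V=x\rangle_\nu$. The function $g(x)=f(x)\langle e^{\theta W}\mid V=x\rangle_\nu$ is log-concave by Prékopa's theorem, and $g\ge fe^{\theta w}$ by Jensen's inequality. Thus

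$$\int g=\frac12\int g\Big(\frac{x+y}2\Big)dx\ge\frac12\,g(y)^{1/2}\int g^{1/2},\qquad \int g^{1/2}\ge\frac{\int fe^{\theta w/2}}{(\sup f)^{1/2}}\ge\frac1{(\sup f)^{1/2}}.$$

Hargé's inequality gives $\int g\le e^{\theta^2\operatorname{Var}W/2}$. Hence $\theta w(y)\le\theta^2\operatorname{Var}W+\ell+2\ln2$ for every real $\theta$. Optimizing over $\theta$ proves the claim. ∎

## Appendix C: Proof of Theorem 1

### 1. Comparison with the reference field

Fix $K$ and a grid point $p_0\in\mathcal D_K$. Let $d=r_{m_0}$ be the largest power of two not exceeding $\min(1/K,L/4)$. For $j>m_0$, let $S_j$ consist of the points of $S$ with $r_j/2<\rho\le r_j$. All remaining points form $S_{m_0}$.

Put $X_p=r_j^{-1/2}Y(p)$ on $S_j$. By Eqs. (2.2) and (A2) and Dudley's bound, $X$ is regular with $C_0$ polynomial in $K$. The same construction makes $Z$ regular on any finite subset of the punctured half-plane, with dyadic shells throughout and $C_0=c$.

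The condition $Y>\Omega$ corresponds to $b_p=-\Omega r_j^{-1/2}$. Given $n$ and $\delta\le r_n$, call $\Omega$ *small* if $\Omega\le2^{-\varepsilon n}\delta^{1/2-\varepsilon}$. In that case the wall is admissible with $b_0=1$, and $\Omega\le r_n^{1/2}$. By Eq. (3.2), the overshoot is small with probability tending to one as $\delta\to0$.

Fix $p$ with $s\ge0$ and $1/2<\rho(p)\le1$. Let $J=\{m+1,\dots,n\}$ with $m\ge m_0$, and let $S_J$ be the union of the corresponding shells. Define

$$W_k=r_k^{-1/2}Y(r_kp),\qquad a_k=\langle W_k\mid Y>\Omega\text{ on }S\rangle,$$

$$W_k'=r_k^{-1/2}Z(r_kp),\qquad a_k'=\langle W_k'\mid Z\ge0\text{ on }S_J\rangle.$$

**Lemma 4.** *If $\Omega$ is small, then $\sum_{k\in J}(a_k-a_k')^2\le C$, uniformly in $m$, $n$ and $\delta$. For $Y=Z$ and $\Omega=0$, this holds for every finite $S$ and all $m<n$, with $C=c$.*

*Proof.* For $|\theta_k|\le1$, put $W=\sum_{k\in J}\theta_kW_k$ and $v_q=\langle X_qW\rangle$. Primes denote the corresponding quantities for $Z$ on $S_J$. By Eq. (2.2), $\langle W^2\rangle\le c|\theta|^2$. Concavity, Eq. (B3) and Jensen's inequality then give

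$$\theta\cdot a-c|\theta|^2\le\Psi(b+v)-\Psi(b)\le\theta\cdot a, \tag{C1}$$

and likewise for the primed system with $b'=0$.

The vector $v$ is bounded by $C$ and decays as $2^{-\operatorname{dist}(j,J)/4}$ outside $S_J$. Apply Lemma 2(c) at $m$ and at $n$, and then Lemma 2(a) to the two outer parts. This gives

$$\Psi(b+v)-\Psi(b)=\Psi_J(b+v)-\Psi_J(b)+O(C),$$

where $\Psi_J$ refers to the subvector on $S_J$.

On $S_J$, one has $\|b\|\le c$. By Eq. (A3) and Dudley's bound, the fields $R$ and $R'$, normalized like $X$, have expected maxima at most $c(r_j/d)^{1/2}$ on $S_j$. These bounds are summable over $j$. Equation (A3) also expresses $v-v'$ through the covariances of $R$ and $R'$, so $\|v-v'\|\le c$ on $S_J$. Parts (a) and (b) of Lemma 2 now yield

$$\Psi(b+v)-\Psi(b)=\Psi'(v')-\Psi'(0)+O(C).$$

Together with Eq. (C1), this gives $\theta\cdot(a-a')\le C+c|\theta|^2$. By Eq. (B5), all $a_k$ and $a_k'$ are bounded by $C$. One may therefore choose $\theta=(a-a')/C'$ with $C'$ sufficiently large, which proves the claim. For $Y=Z$, the proof is the same with $R=R'=0$. ∎

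### 2. Construction of the scaling function

Let $\phi_k^{m,n}$ be the mean of $W_k'$ given that $Z\ge0$ on the whole half-annulus $\{s\ge0,\ r_{n+1}<\rho\le r_{m+1}\}$. This event has positive probability, since Eq. (A2) provides a Gaussian shift that is a positive constant on the half-annulus. By continuity of $Z$, the conditional means for increasing finite sets with dense union converge to $\phi_k^{m,n}$.

These means are bounded above by Eq. (B5). They are bounded below by Eq. (B6), because a nonnegative variable with density at most $c$ has mean at least $1/(2c)$. Hence $1/c\le\phi_k^{m,n}\le c$ for $m<k\le n$.

Along a subsequence $N\to\infty$, the numbers $\phi_k^{-N,N}$ converge for every $k$ to some $\phi_k$. Lemma 4, applied to $Z$, gives

$$\sum_{k=m+1}^n(\phi_k^{m,n}-\phi_k)^2\le c\qquad\text{for all }m<n.$$

Self-similarity gives $\phi_{k+l}^{m+l,n+l}=\phi_k^{m,n}$. Therefore $\sum_{k\in\mathbb Z}(\phi_{k+l}-\phi_k)^2\le4c$ for every $l$.

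The case $l=1$ shows that $\phi_{k+1}-\phi_k\to0$. Choose $l_i\to\infty$ such that $\phi_{l_i}$ converges, and call the limit $\Phi_z(p)$. Then $\phi_{k+l_i}\to\Phi_z(p)$ for every $k$, and Fatou's lemma gives $\sum_k(\Phi_z(p)-\phi_k)^2\le4c$. Consequently,

$$\sum_{k=m+1}^n\big(\phi_k^{m,n}-\Phi_z(p)\big)^2\le c\qquad\text{for all }m<n. \tag{C2}$$

This proves Eq. (4.3), as well as positivity and evenness. Extend $\Phi_z$ to the half-plane by $\Phi_z(2p)=\sqrt2\,\Phi_z(p)$ and $\Phi_z(0)=0$.

### 3. The prescribed height

It remains to impose the second condition in Eq. (2.5). Its cost in Lemma 3 is $\ell=\ln[\sup f/f(M+\Omega)]$. Since $\langle h(p_0)I_{m_0}\rangle=d^{1/2}$, Eq. (B6) gives $\sup f\le C$ for small $\Omega$.

The increments of the running maximum telescope. Summing over all grid points with $t_0<K$ except the first gives

$$\sum_{p_0}\int_0^\infty P(Y>\Omega\text{ on }S)\,d\Omega=\sum_{p_0}\Big\langle\big(h(p_0)-\max_{\text{earlier}}h\big)_+\Big\rangle\le2\Big\langle\sup_{t\le K}|h|\Big\rangle\le C.$$

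Let $E_\delta$ be the event that $p^\delta\in\mathcal D_K$ and $\Omega$ is small. Equation (2.6) and the inequality $f\ln(1/f)\le1$ then show that

$$\langle\ell\,1_{E_\delta}\rangle\le C, \tag{C3}$$

uniformly in $\delta$ and $M$.

Take $m=m_0$, and apply Lemma 3 to $V=h(p_0)$ and all $W=\sum_k\theta_kW_k$. Pinning changes the vector $(a_k)_{k\in J}$ by at most $c\sqrt{\ell+2}$ in Euclidean norm.

Moreover, $a_k'\to\phi_k^{m_0,n}$ as $\delta\to0$, uniformly in $p_0$. Indeed, $S_J$ lies in the half-annulus and contains all its grid points with $s>0$, which form nested sets with dense union. Combining Lemma 4 with Eqs. (C2) and (C3) gives, for fixed $n$ and small $\delta$,

$$\Big\langle1_{E_\delta}\sum_{k=m_0+1}^n\big(\langle W_k\mid p^\delta,\Omega\rangle-\Phi_z(p)\big)^2\Big\rangle\le C. \tag{C4}$$

Similarly, let $q\neq q'$ with $\rho(q-q')\le2$, and take $W=[Y(q)-Y(q')]/\rho(q-q')^{1/2}$. Equation (2.2) verifies the hypothesis of Eq. (B5) once $r_n\le\rho(q-q')$. Lemma 3 and Eq. (C3) then give

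$$\big\langle1_{E_\delta}\langle Y(q)-Y(q')\mid p^\delta,\Omega\rangle^2\big\rangle\le C\rho(q-q'). \tag{C5}$$

### 4. Continuum limit

Let $g_k$ be continuous functions with compact support in $\mathcal D_K$. By Eq. (C4) and the Cauchy-Schwarz inequality,

$$\Big|\sum_k\big\langle1_{E_\delta}\,g_k(p^\delta)\,[W_k-\Phi_z(p)]\big\rangle\Big|^2\le C\sum_k\langle g_k(p^\delta)^2\rangle,$$

where $W_k$ is evaluated at $p_0=p^\delta$. By Eq. (3.2) and dominated convergence, this inequality passes to the limit $\delta\to0$. In the limit, $W_k$ can be replaced by $r_k^{-1/2}u(r_kp)$. Such functions $g_k$ are dense in $L^2(\mathcal D_K)$ for the law of $(x_M,T)$, so the bound (C4) holds for $u$. The same argument applies to Eq. (C5). Letting $n\to\infty$, one obtains

$$\big\langle1_{\mathcal D_K}|u(q)-u(q')|^2\big\rangle\le C\rho(q-q'),\qquad \sum_{k\ge0}\big\langle1_{\mathcal D_K}|r_k^{-1/2}u(r_kp)-\Phi_z(p)|^2\big\rangle\le C. \tag{C6}$$

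The terms $k\le m_0$ have been included by means of the first bound, with $q'=0$.

Now split the average over the sets $\mathcal D_{2^{i+1}}\setminus\mathcal D_{2^i}$ and use the Cauchy-Schwarz inequality on each. The constants in Eq. (C6) grow polynomially in $K$, while the probabilities in Eq. (3.1) decay faster than any power. Hence

$$\langle|u(q)-u(q')|\rangle=O\big(\rho(q-q')^{1/2}\big),\qquad \sum_{k\ge0}\big\langle|r_k^{-1/2}u(r_kp)-\Phi_z(p)|\big\rangle^2<\infty.$$

The second statement gives convergence for each $p$. The first makes $\Phi_z$ Hölder continuous and the convergence uniform over $1/2<\rho(p)\le1$. This proves Eq. (4.2).

Finally, $\lambda^{1/2}h(x/\lambda,t/\lambda^z)$ solves the same problem with size $\lambda L$ and height $\lambda^{1/2}M$. Its gap is $\lambda^{1/2}u(\lambda^{-1}p)$. Since $\Phi_z$ depends on neither $L$ nor $M$, it is homogeneous under all dilations. ∎

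## Appendix D: Proof of Theorem 2

By rescaling, take $L=1$. Fix $p\neq0$ in the stated range, and choose $n\ge2$ with $r_n\le\rho(p)$. All constants below are independent of $M$.

### 1. The last unit of time

Let $t_0>2$, and keep in $S$ only the points with $s\le1$. With $d=1/4$, the vector $X$ is regular with a constant independent of $t_0$. Let $\mathcal N$ denote the conditions (2.5) for this reduced set, with $\Omega$ small.

Put $\sigma^2=\langle h(p_0)^2\rangle$ and $G(p)=\langle h(p_0)Y(p)\rangle$. The variance of $h$ is independent of $x$ and increases with $t$, so $G\ge0$. By Eq. (2.2), $G\le c\rho^{3/4}$.

Reweight the Gaussian law by $e^{Fh(p_0)}$ with $F\ge0$, and condition on $Y>\Omega$ on $S$. Call the result $\nu_F$. The reweighting shifts $Y$ by $FG\ge0$, so the wall remains admissible uniformly in $F$. Equation (B5) gives

$$\langle Y(p)\rangle_F=FG(p)+O(\rho^{1/2}),\qquad \langle h(p_0)\rangle_F=F\sigma^2+O(1).$$

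For $M$ above a constant, continuity provides an $F\ge0$ with $\langle h(p_0)\rangle_F=M+\Omega$. This $F$ equals $M/\sigma^2+O(1)$.

Pinning $h(p_0)$ removes the reweighting and gives the law conditioned on $\mathcal N$. The pinned value is the barycenter, so $\ell\le1$ by Fradelizi's inequality. Lemma 3 therefore yields

$$\langle Y(p)\mid\mathcal N\rangle=MG(p)/\sigma^2+O(\rho^{1/2}). \tag{D1}$$

### 2. The earlier history

First passage requires in addition the event $\mathcal F$ that $h<M$ at all grid points with $s>1$. Put $\kappa=-\ln P(\mathcal F\mid\mathcal N)$. Hargé's inequality, applied to the pinned Gaussian, and Jensen's inequality give

$$\theta\big[\langle Y(p)\mid\mathcal N,\mathcal F\rangle-\langle Y(p)\mid\mathcal N\rangle\big]\le\kappa+c\theta^2\rho$$

for all real $\theta$. Conditioning on $\mathcal F$ thus changes Eq. (D1) by at most $c\sqrt{\kappa\rho}$.

To control $\kappa$, let $E_l$ be the event that $h\ge M$ at some grid point with time in $[l,l+1)$. For integer $t$, put $Q(t)=\sum_{l<t}P(E_l)$. By Eq. (2.3), the number of these events that occur has variance at most $cQ(t)$. The time $T^\delta$ of $p^\delta$ therefore satisfies $P(T^\delta\ge t)\le c/Q(t)$.

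In each window $[l,l+1)$, the conditions $\mathcal N$ can hold at no more than one grid point, whatever the overshoot, and they imply $E_l$. Hence

$$P(\kappa>y,\ 2<T^\delta<t)\le e^{-y}Q(t).$$

Since $Q$ increases to infinity in steps of at most one, $t$ can be chosen with $e^{y/2}\le Q(t)\le e^{y/2}+1$. This gives

$$P(\kappa>y,\ T^\delta>2)\le ce^{-y/2}. \tag{D2}$$

The mode expansion shows that $MG(p)/\sigma^2=u_{\rm WNT}(p)+O(M\rho e^{-t_0})$. Borell's inequality gives $P(T\le t)\le c(1+t)e^{-M^2/c}$ for large $M$, so $M\langle e^{-T}\rangle\le c$.

Average over $2<T^\delta<t_1$, and let first $\delta\to0$ and then $t_1\to\infty$. Equations (D1) and (D2) give

$$\big|\langle(u-u_{\rm WNT})1_{T>2}\rangle\big|\le c\rho^{1/2}.$$

On $T\le2$, use the first bound in Eq. (C6), whose constant does not depend on $M$. The probabilities $P(T\le K^{-z})$ decrease with $M$, so summing over $K$ as before gives $\langle u\,1_{T\le2}\rangle\le c\rho^{1/2}$. Also $u_{\rm WNT}P(T\le2)\le c\rho$. This proves Eq. (4.6).

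### 3. Lower bound

Let $p$ be a dyadic point with $s>0$, so that $p\in S$ for small $\delta$. Under $\nu_F$, the variable $V=Y(p)-\Omega$ is nonnegative. By Eq. (B6), its mean satisfies $\bar V\ge\rho^{1/2}/c$.

The pair $(h(p_0),V)$ has a log-concave density with barycenter $(M+\Omega,\bar V)$. By Fradelizi's inequality, the density $g$ of $V$ given $\mathcal N$ satisfies $g(\bar V)\ge e^{-2}\sup g$. Log-concavity then implies $g(y')\ge e^{-2}g(y)$ for $0\le y\le y'\le\bar V$. It follows that, for $\theta\le1/2$,

$$P(V\le\theta\bar V\mid\mathcal N)\le2e^2\theta,\qquad P(V\le\theta\bar V\mid\mathcal N,\mathcal F)\le2e^{2+\kappa}\theta.$$

For large $M$ and small $\delta$, Eq. (D2) shows that the conditions $T^\delta>2$, $\Omega$ small and $\kappa\le c$ hold together with probability at least $1/2$. Choosing $\theta$ to be a small constant gives $P(Y(p)\ge\rho^{1/2}/c)\ge1/4$ at $p_0=p^\delta$.

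The limiting gap is nonnegative, so $\bar u(p)\ge\rho^{1/2}/c$. By continuity, this extends to all $p$ in the stated range. Together with Eq. (4.6) and the two-sided bound on $u_{\rm WNT}$ in Sec. IV A, it proves Eq. (4.7). ∎
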